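\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{How long is the chain of infectors?\\ Height and duration of general multi-type epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission tree of a general, non-Markovian, multi-type epidemic started by one infective in a population of size $n$. We enclose the whole tree between two branching processes in which births are deleted independently, with probabilities given by the backward susceptibility process. From this coupling we derive limit laws for the longest chain of transmission and for the duration of a large outbreak. The longest chain has $c_1\log n-c_2\log\log n$ links, up to a randomly shifted and discretised Gumbel variable. Both constants are explicit, and $c_2$ jumps at a phase transition. The centred duration converges to the sum of two independent terms, one from each end of the outbreak.
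\end{abstract}

\noindent 2020 Math.\ Subj.\ Classification: Primary 92D30; 60J80; Secondary 60K35; 05C80

\section{Introduction}

For very general epidemic models it is known how likely an outbreak is to take off, how fast it grows and how many individuals it reaches. Much less is known about the transmission tree, in which every case is joined to its infector. Britton, Leung and Trapman \cite{BLT} found the asymptotic frequencies of the different kinds of edges of this tree in a general multi-type model. Here we study its paths. If we keep asking who the infector was, we end up at the index case. How many steps can this take? And how long after the index case does the last chain of transmission die out? We call the answers the \emph{height} $H_n$ and the \emph{duration} $D_n$ of the outbreak.

The chain leading to a typical case is well understood in related settings \cite{BR,BHH,DFS}, but $H_n$ and $D_n$ are decided by rare chains. For the single-type Markov SIR epidemic, Kammerer, Kortchemski and S\'enizergues \cite{KKS} proved that $H_n/\log n$ converges, and discovered that the limit has a second-order phase transition at $R_0\approx1.8038$. To our knowledge this is the sharpest result on the height of an SIR outbreak. The limit law of the duration of the Markov SIR epidemic goes back to Barbour \cite{Bar}; see also \cite{NM}, and \cite{Sve} for models with stages. For general infectious periods, Lashari, Serafimovi\'c and Trapman \cite{LST} proved that $D_n/\log n$ converges on a configuration model, and suggested that the centred duration might converge in distribution.

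We obtain limit laws for both quantities in the model of \cite{BLT}, under moment conditions. Theorem~\ref{thm:H} shows that, for explicit constants $\alpha,\theta,\gamma$,
\[
H_n=\frac{\theta}{\alpha\gamma}\log n-\frac{\kappa}{\gamma}\log\log n+O_p(1),
\qquad \kappa\in\{0,\tfrac12,\tfrac32\},
\]
and gives the asymptotic distribution of the last term. The three values of $\kappa$ correspond to the two sides of the transition and to the transition point. Everything beyond the first term is new even for the Markov SIR epidemic. Theorem~\ref{thm:D} gives the limit law of $D_n$.

The proofs start from a coupling that remains valid until the epidemic has ended (Proposition~\ref{prop:couple}). It builds on the ghost construction of Ball and Donnelly \cite{BD}, and on the observation of Barbour and Reinert \cite{BR} that the epidemic curve is a Laplace transform of the limit of the backward process. It turns the height into an extreme value problem for a multi-type branching random walk with deletions. To solve that problem we adapt the barrier and second moment methods of A\"id\'ekon \cite{Aid} and of Bramson, Ding and Zeitouni \cite{BDZ}. The coefficient $3/2$ is familiar from those papers and from recursive trees \cite{AF}, the coefficient $1/2$ is that of the Seneta--Heyde norming \cite{AS}, and all three values occur for a differently perturbed branching random walk in \cite{BG}.

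Section~\ref{sec:model} contains the model and the two theorems. Section~\ref{sec:coupling} sets up the coupling, and Section~\ref{sec:proofs} completes the proofs. Section~\ref{sec:disc} discusses the results and their limits.

\section{Model, notation and main results}\label{sec:model}

\subsection{Model and notation}

We write $[K]=\{1,\dots,K\}$, and ``w.h.p.'' for ``with probability tending to 1''. The letters $c$ and $C$ denote positive constants that may change from line to line.

The population has $n$ individuals, of which $n_i$ have type $i\in[K]$. At time $0$ one individual of a fixed type is infected. An infected individual of type $i$ contacts individuals of type $j$ at the ages of infection given by a point process $\xi_{ij}$. The contacted individuals are chosen uniformly without replacement, as in \cite{BLT}, so points after the $n_j$-th have no effect. (All results also hold with replacement.) A susceptible who is contacted becomes infected, and nobody is infected twice.

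A case is \emph{active} until a random age $\zeta_i\geq0$. We call $(\xi_{i1},\dots,\xi_{iK},\zeta_i)$ the \emph{life} of the individual. Its components may be dependent, but the lives of different individuals are independent. Put $\mu_{ij}(da)=\E[\xi_{ij}(da)]$ and $m_{ij}=\E[\xi_{ij}(\infty)]$, where $\xi_{ij}(\infty)$ is the total number of points.

\begin{assumption}\label{as1}
$n_i/n=p_i+O(1/n)$ with $p_i>0$, for all $i\in[K]$.
\end{assumption}

\begin{assumption}\label{as2}
The laws of the lives do not depend on $n$. An individual a.s.\ makes no two contacts at the same age. For all $i,j$, the measure $\mu_{ij}$ has no atoms, $\E[\xi_{ij}(\infty)^2]<\infty$ and $\int a\,\mu_{ij}(da)<\infty$.
\end{assumption}

\begin{assumption}\label{as3}
The matrix $(m_{ij})$ is primitive, and its Perron root $R_0$ exceeds $1$.
\end{assumption}

Let $\T_n$ be the transmission tree, rooted at the index case. For $x\in\T_n$, let $|x|$ be its generation, $\sigma_x$ its time of infection and $\zeta_x$ its active period. Then
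\[
H_n=\max_{x\in\T_n}|x|,\qquad D_n=\max_{x\in\T_n}(\sigma_x+\zeta_x).
\]
Thus $D_n$ is the time of the last infection if $\zeta_i=0$, and of the last recovery if $\zeta_i$ is the age at recovery. A \emph{large outbreak} is the event $\mathcal M_n$ that more than $\log n$ individuals are infected.

For $\lambda\ge0$, let $e^{-\psi(\lambda)}$ be the Perron root of $\hat\mu(\lambda)=(\int e^{-\lambda a}\mu_{ij}(da))_{ij}$. The function $\psi$ increases from $-\log R_0$ to $\infty$, and is smooth and strictly concave on $(0,\infty)$. Its zero $\alpha$ is the Malthusian parameter. Let $q$ be the unique solution in $(0,1)^K$ of the final size equation
\begin{equation}\label{eq:q}
-\log q_j=\sum_i\frac{p_i}{p_j}m_{ij}(1-q_i).
\end{equation}
Since $-q_j\log q_j<1-q_j$, there are $\eta_0>0$ and $\rho<1$ with
\begin{equation}\label{eq:sub}
(q_j+\eta_0)\sum_i\frac{p_i}{p_j}m_{ij}(1-q_i)\le\rho(1-q_j),\qquad j\in[K].
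\end{equation}
In particular the Perron root $R_*$ of $(m_{ij}q_j)$, the reproduction number at the end of a large outbreak, is less than $1$.

Define $\theta_*>\alpha$ by $\psi(\theta_*)=-\log R_*$. Let $\theta$ be the maximiser of $\psi(\lambda)/\lambda$ on $[\alpha,\theta_*]$, and put $\gamma=\psi(\theta)$. There are three regimes:
\[
\begin{array}{lll}
\kappa=0 &\text{if }\theta_*\psi'(\theta_*)>\psi(\theta_*), &\text{and then }\theta=\theta_*,\ \theta\psi'(\theta)>\gamma;\\[2pt]
\kappa=1/2 &\text{if }\theta_*\psi'(\theta_*)=\psi(\theta_*), &\text{and then }\theta=\theta_*,\ \theta\psi'(\theta)=\gamma;\\[2pt]
\kappa=3/2 &\text{if }\theta_*\psi'(\theta_*)<\psi(\theta_*), &\text{and then }\theta<\theta_*,\ \theta\psi'(\theta)=\gamma.
\end{array}
\]
Assumptions \ref{as1}--\ref{as3} are in force throughout. For the duration we also need an exponential rate of decline.

\begin{assumption}\label{as4}
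There are $\beta>\alpha_*>0$ such that $(q_j\int e^{\alpha_*a}\mu_{ij}(da))_{ij}$ has Perron root $1$, and all $\int e^{\beta a}\mu_{ij}(da)$ and $\E[e^{\beta\zeta_i}]$ are finite.
\end{assumption}

\subsection{Main results}

Let $\mathbb T$ be the multi-type branching process in which particles have the lives described above and every contact is a birth. Its root has the type of the index case. A particle $x$ has type $j(x)$, generation $|x|$ and birth time $\sigma_x$. If $Z(t)$ is the number of particles born by time $t$, then $W=\lim_{t\to\infty} e^{-\alpha t}Z(t)$ exists a.s.\ and is positive exactly when $\mathbb T$ is infinite.

Let $v$ be a right Perron vector of $\hat\mu(\theta)$. We write $v_x$ for $v_{j(x)}$, and likewise for other quantities indexed by types. Put $\ell(z)=1$ if $\kappa=0$ and $\ell(z)=z$ otherwise, and
\begin{equation}\label{eq:Lambda}
V_x=\theta\sigma_x-\gamma|x|,\qquad
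\Lambda=\lim_{k\to\infty}\sum_{x\in\mathbb T,\,|x|=k}v_x\,\ell(V_x)\,e^{-V_x}.
\end{equation}

\begin{theorem}\label{thm:H}
The limit $\Lambda$ exists a.s., and $0<\Lambda<\infty$ a.s.\ on $\{W>0\}$. Let
\[
a_n=\frac{\theta}{\alpha\gamma}\log n-\frac{\kappa}{\gamma}\log\log n .
\]
There is a constant $c_H\in(0,\infty)$ such that, as $n\to\infty$,
\[
\sup_{h\in\mathbb Z}\Big|\P(H_n\le h\mid\mathcal M_n)-\E\Big[\exp\big(-c_H\Lambda W^{-\theta/\alpha}e^{-\gamma(h-a_n)}\big)\,\Big|\,W>0\Big]\Big|\to0 .
\]
\end{theorem}

\begin{theorem}\label{thm:D}
Suppose that Assumption \ref{as4} also holds. There is a constant $c_D\in(0,\infty)$ such that, conditioned on $\mathcal M_n$,
\[
D_n-\Big(\frac1\alpha+\frac1{\alpha_*}\Big)\log n\ \xrightarrow{\ d\ }\ -\frac{\log W}{\alpha}+\frac{\mathsf G+\log c_D}{\alpha_*}.
\]
Here $W$ is conditioned to be positive and $\mathsf G$ is an independent standard Gumbel variable.
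\end{theorem}

\begin{remark}[The Markov SIR epidemic]
With one type and recovery rate $1$ we have $\psi(\lambda)=\log((1+\lambda)/R_0)$, $R_*=R_0q$ and $\theta_*=1/q-1$. The regime is decided by the sign of $1-q+\log(R_0q)$, which changes at the value $R_c\approx1.8038$ of \cite{KKS}. For $R_0<R_c$ there is no $\log\log n$ term:
\[
H_n=\frac{1/q-1}{(R_0-1)\,|\log(R_0q)|}\,\log n+O_p(1).
\]
We have $\kappa=1/2$ at $R_0=R_c$, and $\kappa=3/2$ for $R_0>R_c$.
\end{remark}

\section{Susceptibility process, pruned tree and the coupling}\label{sec:coupling}

\subsection{Branching and renewal tools}

We use three known results.
\begin{itemize}
\item[(T1)] \cite{Ner,IM}. Let $\varpi$ be the left Perron vector of $\hat\mu(\alpha)$ with sum $1$. Let $\chi_x(u)\ge0$ be a c\`adl\`ag function of the age $u\geq 0$, determined by the life of $x$, with $\E_j\sup_u\chi(u)<\infty$ for every type $j$. Then, a.s.,
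\[
e^{-\alpha t}\sum_{\sigma_x\le t}\chi_x(t-\sigma_x)\to W\sum_j\varpi_j\int_0^\infty\alpha e^{-\alpha u}\,\E_j\chi(u)\,du .
\]
\item[(T2)] \cite{JS}. Consider a Galton--Watson process with finite second moments and a primitive mean matrix, with Perron root $R<1$ and right Perron vector $w$. Started from type $i$, it reaches generation $m$ with probability $\sim cw_iR^m$, where $c>0$.
\item[(T3)] \cite[Section VII.4]{Asm}. Let $(J_k,\sigma_k)$ be a Markov renewal process started at $(i,t)$. Suppose that $J$ is primitive on $[K]$ with stationary law $\pi$, and that the steps are positive and non-atomic, with stationary mean $\bar a<\infty$. For directly Riemann integrable $f$,
\[
\E\sum_{k\geq 0}f(J_k,\sigma_k)\to\frac1{\bar a}\sum_l\pi_l\int f(l,u)\,du\qquad\text{as }t\to-\infty.
\]
\end{itemize}
In (T3) the number of $\sigma_k$ in a unit interval has a uniformly geometric tail. Hence, for every $c>0$,
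\begin{equation}\label{eq:ren}
\sup_{i,t}\E\Big[\Big(\sum_ke^{-c|\sigma_k|}\Big)^2\Big]<\infty .
\end{equation}

For $\lambda>0$ let $v^\lambda$ be a right Perron vector of $\hat\mu(\lambda)$. Let $\E^\lambda$ refer to the Markov renewal process with kernel $e^{\psi(\lambda)-\lambda a}\mu_{ij}(da)v^\lambda_j/v^\lambda_i$, whose stationary mean step is $\psi'(\lambda)$. Suppose that the root has type $i$ and is born at time $t$. For any function $f\ge0$ of the types and birth times along a line of descent, induction on $k$ gives the many-to-one formula
\begin{equation}\label{eq:m21}
\E\sum_{|x|=k}f(\text{line of }x)=\E^\lambda\Big[e^{\lambda(\sigma_k-t)-k\psi(\lambda)}\frac{v^\lambda_i}{v^\lambda_{J_k}}f\big((J_r,\sigma_r)_{r\le k}\big)\Big].
\end{equation}
Taking $\lambda=\alpha$ and using \eqref{eq:ren}, we get $\E Z(t)\le Ce^{\alpha t}$.

\subsection{The susceptibility process}

Put $\nu_{ij}=(p_i/p_j)\mu_{ij}$. The susceptibility process of \cite{BLT} is approximated by the backward branching process in which a particle of type $j$ has children of type $i$ according to independent Poisson processes with intensities $\nu_{ij}$. Let $\hat v_j=\varpi_j/p_j$. The sum of $\hat v_xe^{-\alpha\sigma_x}$ over generation $k$ of this process is a martingale, and it is bounded in $L^2$ because $\psi(2\alpha)>0$. Let $\widehat W_j$ be its limit for an ancestor of type $j$, so that $\E\widehat W_j=\hat v_j$. Define
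\[
s_j(t)=\E\exp(-e^{\alpha t}\widehat W_j),\qquad F_j(t)=1-s_j(t),\qquad t\in\mathbb R.
\]
For functions $G:\mathbb R\to[0,1]^K$, define
\[
\Phi(G)_j(t)=1-\exp\Big(-\sum_i\int G_i(t-a)\,\nu_{ij}(da)\Big).
\]

\begin{lemma}\label{lem:s}
The function $s_j$ is Lipschitz and decreases from $1$ to $q_j$, and $F=\Phi(F)$. Moreover $F_j(t)\le\hat v_je^{\alpha t}$, with asymptotic equality as $t\to-\infty$, and $\int_0^\infty(s_j(t)-q_j)\,dt<\infty$.
\end{lemma}

\begin{proof}
We have $|s_j'|\le\alpha$, and the statement about $F_j$ follows from $\E\widehat W_j=\hat v_j$. Decomposing $\widehat W_j$ over the first generation and using the Poisson Laplace functional gives $F=\Phi(F)$. So $s(\infty)$ solves \eqref{eq:q}, and it equals $q$ because $s_j(\infty)<1$.

For $y_j=s_j-q_j$ we obtain $y_j(t)\le s_j(t)\sum_i\int y_i(t-a)\nu_{ij}(da)$. Choose $t_0$ with $s_j(t_0)\le q_j+\eta_0$ for all $j$, and let $Y=\max_j(1-q_j)^{-1}\int_{t_0}^{t_1}y_j$. Since $\int_{t_0}^{t_1}y_i(t-a)\,dt\le a+\int_{t_0}^{t_1}y_i$, inequality \eqref{eq:sub} gives $Y\le\rho Y+C$, uniformly in $t_1$.
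\end{proof}

\subsection{The coupling}

Attach independent uniform marks $U_x\in(0,1)$ to the particles of $\mathbb T$. The \emph{pruned tree} $\T(T,\eps)$ is obtained by deleting, together with its descendants, every non-root particle with
\[
U_x>s_x(\sigma_x-T)+\eps .
\]
It increases with $T$ and with $\eps$. Put $\T(T)=\T(T,0)$, $t_n=\alpha^{-1}\log n$ and $T_n=t_n-\alpha^{-1}\log W$.

We build the epidemic from the same marks, going through the particles in order of birth. Birth times are a.s.\ distinct by Assumption~\ref{as2}. The root is \emph{real}. Let $I_j(t)$ be the number of real particles of type $j$ born by time $t$. A child $x$ of a real particle is a \emph{contact}. If it has type $j$ and $k_x$ older siblings of that type, it is real when
\[
U_x\le P_x:=\frac{n_j-I_j(\sigma_x-)}{n_j-k_x}.
\]
Here $P_x=0$ if the numerator vanishes, and $k_x$ is replaced by $0$ for sampling with replacement. Now $P_x$ is the conditional probability that the contact meets a susceptible. So the real particles form a copy of $\T_n$.

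\begin{proposition}\label{prop:couple}
For every $\delta>0$,
\[
\P\Big(\T(T_n-\delta,-n^{-1/9})\subset\T_n\subset\T(T_n+\delta,n^{-1/9})\,\Big|\,W>0\Big)\to1 .
\]
Moreover $\P(\mathcal M_n\,\triangle\,\{W>0\})\to0$.
\end{proposition}

\begin{proof}
Put $F^n_j=I_j/n_j$ and $\eps_n=n^{-1/8}$. By the second moment assumption, w.h.p.\ no real particle has more than $\sqrt n$ children. Then every contact satisfies
\begin{equation}\label{eq:P}
0\le P_x-\big(1-F^n_x(\sigma_x-)\big)\le Cn^{-1/2}.
\end{equation}
On $\{W>0\}$ let $F^\pm(t)=F(t-T_n\pm\delta)$, and let $e_j(t)$ be the distance from $F_j^n(t)$ to the interval $[F_j^-(t),F^+_j(t)]$. We show that $\sup_{j,t}e_j(t)=O_p(\eps_n)$. Together with \eqref{eq:P} this gives the first claim. It also gives the second, because $\mathbb T$ is finite on $\{W=0\}$.

\emph{Step 1: an approximate equation.} Let $N_j(t)$ count the contacts of type $j$ by time $t$, and let $G_m$ be the susceptible fraction of type $j$ after $m$ such contacts. By \eqref{eq:P},
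\[
G_{m+1}=(1-1/n_j)G_m-n_j^{-1}\big(\Delta_{m+1}+O(n^{-1/2})\big),
\]
where the $\Delta_m$ are the bounded martingale differences $\ind\{U_x\le P_x\}-P_x$. There are $O_p(n)$ contacts. Solving the recursion and applying Doob's inequality, we find
\[
\sup_t\big|1-F_j^n(t)-e^{-N_j(t)/n_j}\big|=O_p(n^{-1/2}).
\]
For fixed $t\in[0,\infty]$, reveal the lives of the real particles in order of birth. This writes $N_j(t)-\sum_i\int I_i(t-a)\mu_{ij}(da)$ as a sum of at most $n$ martingale differences, so its second moment is $O(n)$. Consider the grid consisting of $\infty$ and the points $k\eps_n$ with $0\le k\le\lceil\eps_n^{-2}\rceil$. By Chebyshev's inequality, w.h.p.\ $|F^n_j-\Phi(F^n)_j|\le\eps_n$ at all grid points.

The map $\Phi$ is monotone and fixes $F^\pm$. Comparing $F^n$ with its pointwise projection on $[F^-,F^+]$, we obtain at grid points
\begin{equation}\label{eq:e}
e_j(t)\le\eps_n+\max\{1-\Phi(F^n)_j(t),\,1-F_j^-(t)\}\sum_i\int e_i(t-a)\,\nu_{ij}(da).
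\end{equation}
Between two neighbouring finite grid points, $e_j$ exceeds the larger of its end values by at most $C\eps_n$, since $F^n$ is monotone and $F^\pm$ are Lipschitz.

\emph{Step 2: the start.} Discarding an event of arbitrarily small probability, assume that $W\in[1/B,B]$ and $Z(t)\le Be^{\alpha t}$ for all $t$. Every particle that is not real then equals, or descends from, a particle $x$ with $U_x>1-Be^{\alpha\sigma_x}/n_{j(x)}$. Let $Z'(t)$ count the particles born by time $t$ that have this last property. Then
\[
\E Z'(t)\le \frac Cn\,\E\sum_{\sigma_x\le t}e^{\alpha\sigma_x}e^{\alpha(t-\sigma_x)}\le \frac Cn e^{2\alpha t}.
\]
Summing over unit intervals gives $\E\sup_{t\le t_n-A}e^{-\alpha t}Z'(t)\le Ce^{-\alpha A}$.

Take $A$ and then $n$ large. By (T1) and Lemma~\ref{lem:s}, outside an event of small probability, the ratios $F_j^n(t)/F_j(t-T_n)$ are uniformly close to $1$ on $[t_n/2,t_n-A]$, while $F_j^\pm(t)/F_j(t-T_n)$ are close to $e^{\pm\alpha\delta}$. Hence $e_j=0$ on this interval. For $t\le t_n/2$ we have $e_j(t)=O(n^{-1/2})$.

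\emph{Step 3: the middle and the end.} Let $e^*(t)=\max_j\sup_{u\le t}e_j(u)$, and choose $a_0>0$ with $\sum_i\nu_{ij}([0,a_0])\le1/2$ for all $j$. At finite grid points \eqref{eq:e} gives
\[
e^*(t)\le C\eps_n+\tfrac12e^*(t)+Ce^*(t-a_0).
\]
A bounded number of iterations shows that $e^*(t_n+A')=O(\eps_n)$ for every fixed $A'$.

Choose $A'$ so that $1-F_j^-(t_n+A')\le q_j+\eta_0/2$ for all $j$. By monotonicity, the maximum in \eqref{eq:e} is at most $q_j+\eta_0$ at all later grid points. Let $Y$ be the supremum of $e_j(t)/(1-q_j)$ over $j$, over $t$ up to the last finite grid point, and over $t=\infty$. Then \eqref{eq:sub} gives $Y\le C\eps_n+\rho Y$. Finally, $s_j(t)-q_j=O(1/t)$ by Lemma~\ref{lem:s}. So $F_j^\pm=1-q_j+O(\eps_n)$ from the last finite grid point onwards, and monotonicity of $F^n$ covers these times.
\end{proof}

The perturbation $\pm n^{-1/9}$ does not affect questions about the existence of one chain.

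\begin{lemma}\label{lem:eps}
Let $T$ and $\eps>0$ be deterministic. Let $\mathcal A$ be a set of particles of generation at most $h$ that does not depend on the marks. The probability that $\mathcal A$ meets $\T(T,\eps)$ but not $\T(T,-\eps)$ is at most $Ch\eps$.
\end{lemma}

\begin{proof}
Condition on $\mathbb T$ and on the set of $x$ with $U_x\le s_x(\sigma_x-T)+\eps$, and select one particle of $\mathcal A\cap\T(T,\eps)$. Each mark on its line of descent exceeds $s_x(\sigma_x-T)-\eps$ with conditional probability at most $2\eps/\min_jq_j$.
\end{proof}

\section{Proofs}\label{sec:proofs}

To study $\T(T)$ we let the root be born at time $-T$. A particle $x$ is then \emph{open} if $U_x\le s_x(\sigma_x)$. A \emph{chain} of length $m\geq 0$ from $x$ is a line of descent $x=x_0,\dots,x_m$ in which $x_1,\dots,x_m$ are open. In a \emph{weak chain}, only those of $x_1,\dots,x_m$ born after time $0$ need to be open.

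\subsection{Towards the proofs: chains in the declining phase}

Consider a particle of type $i$ born at time $t$. Let $u_m(i,t)$ be the probability that it starts a chain of length $m$. Let $\tilde u_d(i,t)$ be the probability that it starts a chain whose end $x$ has $\sigma_x+\zeta_x>t+d$. Both are non-increasing in $t$. For $t=\infty$ we define them by replacing $s$ with $q$.

\begin{lemma}\label{lem:late}
Fix $A\ge0$. The following statements hold uniformly in $t\in[-A,\infty]$, with limits $\phi_i$ and $\tilde\phi_i$ that are positive, bounded and continuous on this interval.
\begin{itemize}
\item[(i)] The expected number of chains of length $m$ is at most $C_AR_*^m$, and $R_*^{-m}u_m(i,t)\to\phi_i(t)$ as $m\to\infty$.
\item[(ii)] Under Assumption \ref{as4}, the expected number of chains with $\sigma_x+\zeta_x>t+d$ is at most $C_Ae^{-\alpha_*d}$ for all real $d$, and $e^{\alpha_*d}\tilde u_d(i,t)\to\tilde\phi_i(t)$ as $d\to\infty$.
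\end{itemize}
\end{lemma}

\begin{proof}
Take $\lambda=0$ in (i) and $\lambda=\alpha_*$ in (ii). Let $R$ and $w$ be the Perron root and a right Perron vector of $(q_j\int e^{\lambda a}\mu_{ij}(da))$. Let $\E^*$ refer to the Markov renewal process with kernel $R^{-1}q_je^{\lambda a}\mu_{ij}(da)w_j/w_i$, started at $(i,t)$. Put
\[
\Pi_k=\prod_{r=1}^k\frac{s_{J_r}(\sigma_r)}{q_{J_r}},\qquad \Pi=\lim_{k\to\infty}\Pi_k\ge1 .
\]
Write $\Pi^2=\prod_r(1+\delta_r)$, where $\delta_r=(s_{J_r}(\sigma_r)/q_{J_r})^2-1$. By Lemma~\ref{lem:s} and \eqref{eq:ren}, $\E^*\sum_r\delta_r\le\eta(t_0)$ for all $t\ge t_0$, where $\eta(t_0)\to0$ as $t_0\to\infty$. Expanding the product and using the Markov property gives $\E^*\Pi^2\le1/(1-\eta(t_0))$ for $t\geq t_0$ and $t_0$ large. From a smaller $t$, the number of steps needed to pass $t_0$ has all exponential moments, because steps are a.s.\ positive. Thus $\E^*\Pi^2$ is bounded for $t\ge-A$ and tends to $1$ as $t\to\infty$.

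The expected numbers of chains in (i) and (ii) are
\[
R_*^m\,\E^*\Big[\frac{w_i}{w_{J_m}}\Pi_m\Big]
\quad\text{and}\quad
\sum_k\E^*\Big[\frac{w_i}{w_{J_k}}\Pi_k\,e^{-\alpha_*(\sigma_k-t)}\bar\zeta_{J_k}(t+d-\sigma_k)\Big],
\]
where $\bar\zeta_j(u)=\P(\zeta_j>u)$. In the second expression the factor multiplying $\Pi_k$ is at most $Ce^{-\alpha_*d}e^{-c|\sigma_k-t-d|}$. Cauchy--Schwarz and \eqref{eq:ren} give the two upper bounds.

Let $g(i,t)$ stand for $R_*^{-m}u_m(i,t)$ or $e^{\alpha_*d}\tilde u_d(i,t)$. Counting the chains that are lost when $s$ is replaced with $q$, we get in the same way
\begin{equation}\label{eq:gdiff}
0\le g(i,t)-g(i,\infty)\le C\big(\E^*(\Pi-1)^2\big)^{1/2}.
\end{equation}
Suppose for the moment that $g(i,\infty)\to c_*w_i$ with $c_*>0$. Let $\overline g$ and $\underline g$ be the upper and lower limits of $g$. Condition on the first generation, apply Fatou's lemma in both directions, and iterate. This gives
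\[
\E^*\Big[\frac{w_i}{w_{J_k}}\Pi_k\,\underline g(J_k,\sigma_k)\Big]\le\underline g(i,t)\le\overline g(i,t)\le\E^*\Big[\frac{w_i}{w_{J_k}}\Pi_k\,\overline g(J_k,\sigma_k)\Big].
\]
By \eqref{eq:gdiff}, both outer terms tend to $c_*w_i\E^*\Pi$ as $k\to\infty$. This limit is continuous on $[-A,\infty]$, so monotonicity in $t$ makes the convergence of $g$ uniform.

It remains to treat $t=\infty$. In (i) this is (T2). In (ii) write $\tilde u_i(d)=\tilde u_d(i,\infty)$, which equals $1$ for $d<0$. For $d\ge0$,
\begin{equation}\label{eq:rec}
\tilde u_i(d)=\E\Big[1-\ind\{\zeta_i\le d\}\prod\big(1-q_j\tilde u_j(d-a)\big)\Big].
\end{equation}
Here and below, unlabelled products and sums run over the $N$ contacts $(j,a)$ of a life of type $i$. Take $\eta>0$ small and put $\alpha'=(1+\eta)\alpha_*$. By the inequalities of H\"older and Young,
\[
\E\Big(\sum e^{\alpha'a}\Big)^{1+\eta}\le\E\Big[N^2+\sum e^{\alpha'a(1+\eta)/(1-\eta)}\Big]<\infty .
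\]
For numbers $y\in[0,1]$ we have $0\le\sum y-(1-\prod(1-y))\le(\sum y)^{1+\eta}$. As $\tilde u_j(d)\le Ce^{-\alpha_*d}$, it follows that $e^{\alpha_*d}\tilde u_i(d)/w_i$ solves a Markov renewal equation on $[0,\infty)$ whose forcing term is a.e.\ continuous and $O(e^{-cd})$. By (T3) it converges to a constant $c_*\ge0$ that does not depend on $i$.

To see that $c_*>0$, let $R'>1$ and $w'$ be the Perron root and vector for $\lambda=\alpha'$, and put $y_i(d)=\eps(w_ie^{-\alpha_*d}+w_i'e^{-\alpha'd})$. For $d\ge0$ and small $\eps$, the same inequalities give
\begin{align*}
\E\Big[1-\prod\big(1-q_j(1\wedge y_j(d-a))\big)\Big]
&\ge y_i(d)+\eps(R'-1)w_i'e^{-\alpha'd}-C\eps^{1+\eta}e^{-\alpha'd}\\
&\ge y_i(d).
\end{align*}
By \eqref{eq:rec}, the bounded functions $\Delta_i=((1\wedge y_i)-\tilde u_i)^+$ therefore satisfy $\Delta_i(d)\le\sum_jq_j\int\Delta_j(d-a)\mu_{ij}(da)$. Since $R_*<1$ they vanish, and so $c_*\ge\eps$.
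\end{proof}

\subsection{Towards the proofs: random walk estimates}

From now on $(J_k,\sigma_k)$ is the process in \eqref{eq:m21} with $\lambda=\theta$, and
\[
S_k=\theta(\sigma_k-\sigma_0)-\gamma k .
\]
If $\kappa=0$, this walk has positive drift. Then $\psi((1+\eta)\theta)>(1+\eta)\gamma$ for some $\eta\in(0,1)$, and \eqref{eq:m21} gives
\begin{equation}\label{eq:drift}
\E\sum_{x\in\mathbb T}e^{-(1+\eta)V_x}<\infty .
\end{equation}

In the rest of this subsection $\kappa>0$. Then $S$ is a centred Markov random walk whose steps are non-atomic and have an exponential moment. We use the following standard properties.
\begin{itemize}
\item $S_k+g(J_k)$ is a martingale for some function $g$ on $[K]$. Hence $\E\max_{r\le k}S_r^4\le Ck^2$, and Donsker's theorem holds with a non-degenerate limit. Let $\mathfrak n_u$ be the density of this limit at time $u$.
\item The local limit theorem holds (see \cite{GH,HH}). For Riemann integrable $\varphi$ with compact support, uniformly in $y\in\mathbb R$,
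\[
\sqrt k\,\E_i[\varphi(S_k-y);J_k=l]=\pi_l\,\mathfrak n_1(y/\sqrt k)\int\varphi+o(1).
\]
\item In stationarity, the reversed walk $(J_{k-r},S_{k-r}-S_k)_{r\le k}$ is a walk of the same kind with the same Brownian limit. We mark its quantities with a check.
\end{itemize}
Let $\tau_a=\min\{k:a+S_k<0\}$ for $a\geq0$. Estimates like the following are known in closely related settings \cite{DW,GLL}. We include a proof along the lines of \cite{DW}.

\begin{lemma}\label{lem:rw}
\begin{itemize}
\item[(i)] $\P_i(\tau_a>k)\le C(1+a)/\sqrt k$. There are functions $\cR_i(a)=a+O(1)$ with $\cR_i(a)=\E_i[\cR_{J_1}(a+S_1);\tau_a>1]\geq0$ such that, weakly,
\[
\sqrt k\,\P_i(\tau_a>k,\ S_k/\sqrt k\in\cdot\,)\to\cR_i(a)\,\omega,\qquad \omega(dy)=-2\mathfrak n_1'(y)\ind\{y>0\}\,dy .
\]
\item[(ii)] For $a,y\ge0$, $d\in\mathbb R$ and $k\ge1$,
\[
\P_i\Big(\tau_a>\tfrac k4,\ \min_{3k/4\le r\le k}S_r\ge d,\ S_k-d\in[y,y+1]\Big)\le C\Big(1\wedge\frac{1+a}{\sqrt k}\Big)\frac{1+y}k .
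\]
\item[(iii)] Let $d_k=O(\log k)$ and $k'/k\to1/2$. Let $\varphi\geq0$ be Riemann integrable with compact support in $[0,\infty)$. For a constant $c>0$ depending only on the walk,
\[
k^{3/2}\,\E_i\Big[\varphi(S_k-d_k);\,J_k=l,\ \tau_a>k',\ \min_{k'<r\le k}S_r\ge d_k\Big]\to c\,\pi_l\cR_i(a)\int\varphi\,\check\cR_l .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $M_k=a+S_k+g(J_k)$ and $\tau=\tau_a$. For small $\eta>0$, strict convexity gives $\E[e^{-\eta M_{k+1}}\mid J_k,M_k]\ge(1+c)e^{-\eta M_k}$. With $Y=\E\sum_{r<\tau\wedge k}e^{-\eta M_r}$ we thus have $cY\le\E e^{-\eta M_{\tau\wedge k}}$. Splitting according to whether the last step is below a large negative constant, we also have $\E e^{-\eta M_{\tau\wedge k}}\le C+cY/2$. So the undershoot has an exponential moment that is bounded uniformly in $a$. The same argument applies to overshoots. Define $\cR_i(a)=M_0-\E M_\tau$. This is $a+O(1)$, and the Markov property gives the stated equation.

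For $B\ge1+a$ let $\tau^+$ be the first $k$ with $a+S_k>B$. Optional stopping gives $\P(\tau^+<\tau)\le C(1+a)/B$, and $B\,\P(\tau^+<\tau)\to\cR_i(a)$ as $B\to\infty$. It also gives
\[
\E[\tau\wedge\tau^+]\le C\,\E M^2_{\tau\wedge\tau^+}\le C(1+a)B .
\]
The choice $B=\sqrt k$ proves the upper bound.

Now take $B=\eps\sqrt k$. Outside an event of probability $C_a\sqrt{\eps/k}+o(k^{-1/2})$, a walk with $\tau>k$ has $\tau^+\le\sqrt\eps k$ and an overshoot of at most $k^{1/4}$. Apply Donsker's theorem from time $\tau^+$. Brownian motion started at $\eps$ and killed at $0$ has density $\mathfrak n_u(y-\eps)-\mathfrak n_u(y+\eps)$ at time $u$. After division by $\eps$, this tends in $L^1$ to the density of $\omega$ as $\eps\to0$, uniformly in $u\in[1-\sqrt\eps,1]$. This proves the convergence.

(ii) Split the path into its first quarter, its middle half and its last quarter, and sum over the types at the splitting times. The first part contributes $C(1\wedge(1+a)/\sqrt k)$. The reversed last part stays above $-y-1$ and contributes $C(1+y)/\sqrt k$. Given these two parts, the middle increment must lie in a unit interval, which has probability at most $C/\sqrt k$.

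(iii) Use two outer blocks of $k_1=\lfloor(1-\eps)k/2\rfloor$ steps, and first drop the constraint inside the middle block. With $y=S_k-d_k$, the constraint on the last block reads $y\geq-\min_{r\le k_1}\check S_r$. Condition on the outer blocks and apply the local limit theorem to the middle one. By monotonicity it holds uniformly over the test functions $\varphi\ind_{[u,\infty)}$. Using (i) for both outer blocks, we obtain the limit
\[
\frac2{1-\eps}\,\pi_l\cR_i(a)\int\varphi\,\check\cR_l\ \iint\mathfrak n_\eps(u-u')\,\omega(du)\,\omega(du').
\]
The double integral has a positive finite limit as $\eps\to0$.

If the dropped constraint fails, there are two possibilities. The first is $S_{k_1}\le\eps^{1/4}\sqrt k$. By the same computation this contributes at most $C\omega([0,\eps^{1/4}])$ to the limit. The second is that the walk moves by at least $\eps^{1/4}\sqrt k/4$ within one half of the middle block. This has probability at most $C\eps$, by the fourth moment bound. The other half contributes $C/\sqrt{\eps k}$ and the outer blocks contribute $C/k$, giving $C\sqrt\eps\,k^{-3/2}$ in total. Let $\eps\to0$.
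\end{proof}

\subsection{The probability of an unusually long chain}

Let the root be born at time $t\le0$, and fix a target generation $m$. The \emph{level} of a particle is
\[
X_x=\theta\sigma_x+\gamma(m-|x|).
\]
Under \eqref{eq:m21} the levels become $X_k=X_0+S_k$, and the weight is $e^{X_k-X_0}v_i/v_{J_k}$.

Let $b\le b'\le0$ and $X_0\ge b$. A particle is \emph{$(b,b')$-good} if all particles on its line of descent, itself included, have level at least $b$, and those in generations beyond $m/2$ have level at least $b'$. Let $B_k$ be the corresponding event for $X_0,\dots,X_k$. Put $c_0=\psi(\theta_*)-\gamma$, which is positive if $\kappa=3/2$ and zero otherwise.

\begin{lemma}\label{lem:first}
\begin{itemize}
\item[(i)] For fixed $\lambda\in(0,\theta_*]$, the expected number of weak chains of length $m$ is at most $Ce^{-\lambda t-\psi(\lambda)m}$.
\item[(ii)] Let $\kappa>0$. Fix $\eta>0$ and $c'\ge0$, with $c'>0$ if $\kappa=3/2$. Then
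\[
\sum_{k\le m}e^{-c'(m-k)}\E[e^{\eta\sigma_k};\sigma_k\le0,B_k]\le C\,\frac{(1+X_0-b)(1+|b'|)}{(m+1)^{\kappa}} .
\]
\item[(iii)] Let $\kappa>0$. The expected number of weak chains of length $m$ with a $(b,b')$-good end is at most $Ce^{-X_0}(1+X_0-b)(1+|b'|)(m+1)^{-\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
Decompose a weak chain at its last particle born by time $0$. If that particle is in generation $k$, its expected number of continuations is at most $CR_*^{m-k}$, by Lemma~\ref{lem:late}. By \eqref{eq:m21}, the expected number of weak chains is at most
\[
Ce^{-\lambda t-\psi(\lambda)m}\sum_{k\le m}e^{-(\psi(\theta_*)-\psi(\lambda))(m-k)}\,\E^\lambda[e^{\lambda\sigma_k};\sigma_k\le0].
\]
So (i) follows from \eqref{eq:ren}. Taking $\lambda=\theta$ and inserting $B_k$ shows that (iii) follows from (ii) with $c'=c_0$.

To prove (ii), suppose first that $\kappa=3/2$. The terms with $k\le3m/4$ are exponentially small in $m$. For the others, $\sigma_k\le0$ means $X_k\le\gamma(m-k)$. Summing Lemma~\ref{lem:rw}(ii) over unit intervals bounds the expectation by $C(1+X_0-b)(1+|b'|+m-k)m^{-3/2}$, which suffices.

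Now let $\kappa=1/2$ and $k_0=\lfloor m/2\rfloor$. If $X_0\ge\gamma m/8$, then \eqref{eq:ren} suffices, so assume $X_0<\gamma m/8$. By \eqref{eq:ren} and Lemma~\ref{lem:rw}(i), the terms with $k\ge k_0$ sum to at most $C\P(B_{k_0})\le C(1+X_0-b)(m+1)^{-1/2}$. By Chebyshev's inequality, $\theta\sigma_{k_0}\le-\gamma m/4$ outside an event of probability $O(1/m)$. By Cauchy--Schwarz and \eqref{eq:ren}, the terms with $k<k_0$ therefore sum to $O(m^{-1/2})$.
\end{proof}

\begin{proposition}\label{prop:tail}
Define $t=t(h,z)$ by $\theta t=z-\gamma h-\kappa\log h$. There is $C_*\in(0,\infty)$ such that, for all $i\in[K]$,
\[
\lim_{z\to\infty}\limsup_{h\to\infty}\Big|\frac{u_h(i,t)}{\ell(z)e^{-z}}-C_*v_i\Big|=0 .
\]
\end{proposition}

\begin{proof}
Fix an integer $L\ge1$ and a number $A\ge2L/\theta$. In this proof $o(1)$ refers to $h\to\infty$ followed by $z\to\infty$, and constants depend on $L$ or $A$ only where indicated. The target generation is $h$, and ``good'' means $(b,b')$-good with
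\[
b=-\kappa\log h,\qquad b'=\max(b,-L).
\]
Thus $X_0=b+z$ and $e^{-X_0}=h^\kappa e^{-z}$. For $k\in(h/2,h]$, put $\lambda_k=\log h$ if $k\le3h/4$ and $\lambda_k=1$ otherwise. This factor arises because, for $k\le3h/4$, we apply Lemma~\ref{lem:rw}(ii) with the barrier $b$ alone.

\medskip
\emph{Step 1: the barrier loses little.} We claim that
\begin{equation}\label{eq:s1}
\P(\text{some chain of length $h$ has an end that is not good})\le(Ce^{-L/4}+o(1))\,\ell(z)e^{-z}.
\end{equation}
If $\kappa=0$, then \eqref{eq:drift} bounds the probability of a negative level by $Ce^{-(1+\eta)z}$, and we are done.

Let $\kappa>0$. The maximal inequality for the martingale $\sum_{|x|=k}v_xe^{-X_x}$ bounds the probability of a level below $b$ by $Ce^{-z}$. On any other offending chain, the lowest level over generations $(h/2,h]$ is attained in some generation $k$, and lies in $[-r-1,-r)$ for an integer $r\in[L,\kappa\log h]$. By \eqref{eq:m21} and Lemma~\ref{lem:rw}(ii), the expected number of particles in generation $k$ with such a past is at most $Cze^{-z}e^{-r}h^{\kappa-3/2}\lambda_k$. By Lemma~\ref{lem:first}(iii), each of them continues to generation $h$ above level $-r-1$ with probability at most $1\wedge Cre^r(h-k+1)^{-\kappa}$.

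For $\kappa=3/2$, the terms with $k>3h/4$ sum to at most
\[
Cze^{-z}\sum_{r\ge L}e^{-r}(re^r)^{2/3}\le Cze^{-z}e^{-L/4}.
\]
The remaining terms, and all terms when $\kappa=1/2$, sum to $ze^{-z}O(h^{-1/2}\log^3h)$. This proves \eqref{eq:s1}.

\medskip
\emph{Step 2: entries.} Call $x$ an \emph{entry} if it is born after $-A$, its parent is born by $-A$, it is open, and it starts a chain that ends in a good particle of generation $h$. Let $N$ be the number of entries, and $N'$ the number of entries all of whose non-root ancestors are open. A good particle of generation $h$ has $\theta\sigma_x\ge-L$, so it is born after $-A$. Hence
\begin{equation}\label{eq:sandwich}
\P(N'>0)\le u_h(i,t)\le\E N+(Ce^{-L/4}+o(1))\,\ell(z)e^{-z}.
\end{equation}

Let $\Gamma$ be the expected sum of $e^{\alpha\sigma_{x'}}$ over all pairs of an entry $x$ and a strict ancestor $x'$ of $x$. Being an entry does not involve the marks of strict ancestors, and $s_j(u)\ge\exp(-Ce^{\alpha u})$ by Lemma~\ref{lem:s}. So Jensen's inequality gives
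\begin{equation}\label{eq:jensen}
\E N'\ge\E N\exp(-C\Gamma/\E N)\ge\E N-C\Gamma .
\end{equation}
The ancestor $x'$ is good and born by $-A$. Bound the expected number of entries below it by Lemma~\ref{lem:first}(i), with $\lambda=\min(\theta_*,\theta+\alpha/2)$. This gives
\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma&\le Ce^{-X_0}\sum_{k\le h}e^{-(\psi(\lambda)-\gamma)(h-k)}\E[e^{\alpha\sigma_k/2};\sigma_k\le-A,B_k]\\
&\le CLe^{-\alpha A/4}\,\ell(z)e^{-z},
\end{split}
\end{equation}
by Lemma~\ref{lem:first}(ii) if $\kappa>0$ and by \eqref{eq:ren} if $\kappa=0$.

\medskip
\emph{Step 3: two entries are unlikely.} We claim that
\begin{equation}\label{eq:pairs}
\E[N(N-1)]\le(C_LA^{-2}+o(1))\,\ell(z)e^{-z}.
\end{equation}
The lines of two entries separate at a good particle $x$ with $\sigma_x\le-A$ and $k=|x|<h$. Given the life of $x$, the expected number of entries in the subtree of any one child is at most $C\Psi_x$, where
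\[
\Psi_x=\begin{cases}
e^{-X_x}&\text{if }\kappa=0,\\
L\,e^{-(X_x-b)}(1+X_x-b)&\text{if }\kappa>0,\ k\le h/2,\\
L\,e^{-X_x}(1+X_x+L)(h-k)^{-\kappa}&\text{if }\kappa>0,\ k>h/2.
\end{cases}
\]
For a child born by time $0$ this follows from Lemma~\ref{lem:first}, since its level is at least $X_x-\gamma$. For a later child, Lemma~\ref{lem:late} gives the bound $CR_*^{h-k}$, which is at most $C\Psi_x$ because $X_x\le\gamma(h-k)$. The number of children has a finite second moment, so $\E[N(N-1)]\le C\,\E\sum_x\Psi_x^2$, with the sum over the particles $x$ just described.

If $\kappa=0$, good particles have $X_x\ge0$, and \eqref{eq:drift} bounds this by $Ce^{-(1+\eta)z}$. If $\kappa>0$ we use \eqref{eq:m21} and Lemma~\ref{lem:rw}(ii). The generations $k\le h/2$ contribute at most
\begin{align*}
C_Le^{-z}\sum_{k\le h/2}\E\big[e^{-(X_k-b)}(1+X_k-b)^2;B_k\big]
&\le C_Le^{-z}\Big(1+\sum_{k\ge1}\frac{1\wedge (z/\sqrt k)}k\Big)\\
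&\le C_Le^{-z}\log z .
\end{align*}
For $k>h/2$, the conditions $X_x\ge-L$ and $\sigma_x\le-A$ force $h-k\ge\theta A/(2\gamma)$. These generations contribute at most
\[
C_Lze^{-z}h^{\kappa-3/2}\sum_{h/2<k\le h-\theta A/(2\gamma)}\lambda_k(h-k)^{-2\kappa}\le(C_LA^{-2}+o(1))ze^{-z}.
\]
This proves \eqref{eq:pairs}.

\medskip
\emph{Step 4: the mean number of entries.} We claim that there is $c_{L,A}\in(0,\infty)$, not depending on $i$, with
\begin{equation}\label{eq:mean}
\E N=(c_{L,A}v_i+o(1))\,\ell(z)e^{-z}.
\end{equation}
Take a good particle of type $l$, born at time $u\le-A$ in generation $h-m$. Define $f_m(l,u)$ as $v_l^{-1}e^{\theta u+\gamma m}$ times the expected number of entries among its children, and put $f_m(l,u)=0$ for $u>-A$. A particle born after $-A$ can have a negative level only in the last $\theta A/\gamma$ generations. So $f_m$ does not depend on $h$ once $h$ is large. It is continuous on $(-\infty,-A]$, because birth times are non-atomic. By Lemma~\ref{lem:late}, $f_m(l,u)\le C_Ae^{\theta u-c_0m}$. By \eqref{eq:m21},
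\begin{equation}\label{eq:EN}
\E N=v_ie^{-z}\,h^\kappa\sum_{k<h}\E[f_{h-k}(J_k,\sigma_k);B_k].
\end{equation}

\emph{The case $\kappa=3/2$.} For fixed $m$, Lemma~\ref{lem:rw}(iii) gives
\[
h^{3/2}\,\E[f_m(J_{h-m},\sigma_{h-m});B_{h-m}]\to\cR_i(z)\,d_m,
\]
where
\[
d_m=c\sum_l\pi_l\int_0^\infty f_m\Big(l,\frac{y-L-\gamma m}\theta\Big)\check\cR_l(y)\,dy .
\]
By Lemma~\ref{lem:first}(ii) with $c'=c_0/2$, the terms with $m>m_0$ sum to at most $C_{L,A}\,ze^{-c_0m_0/2}$, uniformly in $h$. Since $\cR_i(z)\sim z$, we obtain \eqref{eq:mean} with $c_{L,A}=\sum_md_m<\infty$.

For large $m$, a particle born at $-A$ in generation $h-m$ has a high level. By Lemma~\ref{lem:rw}(i), the walk from that level stays positive for $m$ steps with positive probability. Hence $f_m(l,\cdot)>0$ at $-A$, and just to the left of it. Also $\check\cR_l(y)>0$ for large $y$. So $d_m>0$.

\emph{The case $\kappa\le1/2$.} Now $e^{-\gamma}=R_*$. A chain counted in $f_m$ can violate the barrier only if it passes through at least $m-1-\theta A/\gamma$ generations within time $A$. By \eqref{eq:m21} with $\lambda=2\theta$, this has probability $o(R_*^m)$. So Lemma~\ref{lem:late}(i) shows that $e^{-\theta u}|f_m(l,u)-f(l,u)|\to0$ uniformly as $m\to\infty$, where
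\[
f(l,u)=\ind\{u\le-A\}\frac{e^{\theta u}}{v_lR_*}\sum_j\int_{u+a>-A}s_j(u+a)\phi_j(u+a)\,\mu_{lj}(da).
\]
This function is directly Riemann integrable and has a positive integral.

Let $k_0=\lfloor\sqrt h\rfloor$ if $\kappa=0$, and $k_0=h-\lfloor h^{4/5}\rfloor$ if $\kappa=1/2$. Fourth moments give $\P(\sigma_{k_0}>-\sqrt h)=O(h^{-6/5})$. By Cauchy--Schwarz and \eqref{eq:ren}, the terms with $k<k_0$ in the sum in \eqref{eq:EN} add up to $o(h^{-1/2})$. Next,
\[
h^\kappa\,\P(B_{k_0})\to\begin{cases}\P_i(\inf_kS_k\ge-z)&\text{if }\kappa=0,\\ \cR_i(z)\,\omega(\mathbb R)&\text{if }\kappa=1/2.\end{cases}
\]
In the second case we used Lemma~\ref{lem:rw}(i). Raising the barrier from $b$ to $b'$ costs only $O(h^{-1}\log^3h)$, as one sees by summing over the time of the violation and using parts (i) and (ii) of that lemma.

Given $B_{k_0}$, we have $\sigma_{k_0}\to-\infty$ and $\min_{k_0\le k\le h}X_k\to\infty$ in probability. For $\kappa=0$ the latter is due to the drift. For $\kappa=1/2$ it holds because $X_{k_0}$ is of order $\sqrt h$, while the later fluctuations are $O_p(h^{2/5})$. So, with conditional probability tending to $1$, the barrier plays no further role and $\sigma_h>0$. Moreover $h-k\geq X_k/\gamma$ is large for all $k\ge k_0$ with $\sigma_k\le-A$. By \eqref{eq:ren} and (T3),
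\[
\sum_{k_0\le k<h}\E\big[f_{h-k}(J_k,\sigma_k)\ind_{B_k}\,\big|\,B_{k_0}\big]\to\frac1{\psi'(\theta)}\sum_l\pi_l\int f(l,u)\,du .
\]
Letting $z\to\infty$ gives \eqref{eq:mean}.

\medskip
\emph{Step 5: conclusion.} We have $\P(N'>0)\ge\E N'-\E[N(N-1)]$. By \eqref{eq:sandwich}--\eqref{eq:mean}, the iterated upper and lower limits of $u_h(i,t)/(v_i\ell(z)e^{-z})$ lie, for every $i$, in
\[
[\,c_{L,A}-C_LA^{-2},\ c_{L,A}+Ce^{-L/4}\,].
\]
This interval is arbitrarily short if we take $L$ large and then $A$ large. So all these limits equal one finite constant $C_*$. For fixed $L$ and $A$, the same estimates give $\E N'\ge c\,\ell(z)e^{-z}$ and $\E N^2\le C\ell(z)e^{-z}$. Since $\P(N'>0)\ge(\E N')^2/\E N^2$, we have $C_*>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:H}}\label{sec:proofH}

In this subsection the root is again born at time $0$.

\emph{Existence of $\Lambda$.} The martingale $\sum_{|x|=k}v_xe^{-V_x}$ converges a.s. If $\kappa=0$, its limit is $\Lambda$, and $\min_{|x|=k}V_x\to\infty$ by \eqref{eq:drift}.

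Let $\kappa>0$. The maximal inequality gives $\P(\inf_xV_x<-a)\le Ce^{-a}$. The expectation of the martingale on the complementary event is at most $C\P(\tau_a>k)$, which tends to $0$. So the martingale tends to $0$ a.s., and again $\min_{|x|=k}V_x\to\infty$. By Lemma~\ref{lem:rw}(i),
\[
\sum_{|x|=k}v_x\,\cR_x(a+V_x)\,e^{-V_x}\,\ind\{V\ge-a\text{ on the line of }x\}
\]
is a non-negative martingale. Since $\cR_j(u)=u+O(1)$, the limit \eqref{eq:Lambda} exists in $[0,\infty)$ on $\{\inf_xV_x\ge-a\}$ for every $a$, and hence a.s.

\emph{The height of the pruned tree.} Let $H(T)$ be the height of $\T(T)$. Let $T,h\to\infty$ with $\theta T-\gamma h-\kappa\log h\to y\in\mathbb R$. We claim that, for every event $\G$ determined by the marked tree,
\begin{equation}\label{eq:stableH}
\P(\G,\ H(T)<h)\to\E\big[\exp(-C_*\Lambda e^y);\G\big].
\end{equation}
Condition on the first $k$ generations and their marks. For large $T$ none of these particles is deleted, and the conditional probability of $\{H(T)<h\}$ is
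\[
\prod_{|x|=k}\big(1-u_{h-k}(j(x),\sigma_x-T)\big).
\]
Here $\sigma_x-T=t(h-k,V_x-y+o(1))$. We apply Proposition~\ref{prop:tail}, using monotonicity in the time of birth to absorb the $o(1)$. The upper and lower limits of the product then both have the form
\[
\exp\Big(-(1+\eta_k)\,C_*e^y\sum_{|x|=k}v_x\ell(V_x)e^{-V_x}\Big),
\]
where $\eta_k\to0$ a.s., because $\min_{|x|=k}V_x\to\infty$. Letting $k\to\infty$ proves \eqref{eq:stableH} for events that depend on finitely many generations. The general case follows by approximation.

If $\Lambda=0$ a.s.\ for some type of the root, then \eqref{eq:stableH} with $-y$ large contradicts Proposition~\ref{prop:tail}. So $\P(\Lambda>0)\ge c$ for every type. Also $\Lambda=\sum_{|x|=k}e^{-V_x}\Lambda^{(x)}$, where $\Lambda^{(x)}$ is the limit for the subtree of $x$. By L\'evy's zero--one law, $\Lambda>0$ a.s.\ when $\mathbb T$ is infinite.

\emph{Return to the epidemic.} Fix $\delta>0$ and let $\G_r=\{r\delta\le\alpha^{-1}\log W<(r+1)\delta\}$ for $r\in\mathbb Z$. By Proposition~\ref{prop:couple}, w.h.p.\ on $\G_r$,
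\begin{equation}\label{eq:Gr}
\T\big(t_n-(r+2)\delta,-n^{-1/9}\big)\subset\T_n\subset\T\big(t_n-(r-1)\delta,n^{-1/9}\big).
\end{equation}
Suppose that $\theta t_n-\gamma h_n-\kappa\log h_n\to y$ along a subsequence. By Lemma~\ref{lem:eps}, we may replace $\pm n^{-1/9}$ with $0$ when asking whether these trees reach generation $h_n$. Apply \eqref{eq:stableH}, sum over $r$ and let $\delta\to0$. Along the subsequence,
\[
\P(H_n<h_n\mid\mathcal M_n)\to\E\big[\exp(-C_*\Lambda W^{-\theta/\alpha}e^y)\mid W>0\big].
\]
Finally, $y=-\gamma(h_n-a_n)-\kappa\log(\theta/(\alpha\gamma))+o(1)$. This gives the formula of the theorem with $c_H=C_*e^{-\gamma}(\alpha\gamma/\theta)^\kappa$. Uniformity in $h$ follows by passing to subsequences, with monotonicity covering the cases $h_n-a_n\to\pm\infty$. \qed

\subsection{Proof of Theorem \ref{thm:D}}

Let the root be born at time $-T$. Let $\mathcal E$ be the event that no particle of the pruned tree has $\sigma_x+\zeta_x>d$. We first show that there is $c_D\in(0,\infty)$ with the following property. If $T\to\infty$ and $\alpha_*d-\alpha T\to y$, then for every event $\G$ as in \eqref{eq:stableH},
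\begin{equation}\label{eq:stableD}
\P(\G\cap\mathcal E)\to\E\big[\exp(-c_DWe^{-y});\G\big].
\end{equation}

Fix $A>0$. Let $\mathcal C$ be the set of particles born after $-A$ whose parents are born by $-A$. We now call $x\in\mathcal C$ an entry if it is open and starts a chain whose end is active after time $d$. Define $N$ and $N'$ from these entries as before.

For small $\eta>0$, the expected number of particles born by time $0$ that give birth or are active after age $(1-\eta)d$ is at most $Ce^{\alpha T-\beta(1-\eta)d}$, which tends to $0$. So w.h.p.\ $\mathcal E$ coincides with $\{N'=0\}$, and $d-\sigma_x\ge\eta d$ for all $x\in\mathcal C$.

Condition on the lives and marks of all particles born by $-A$. The particles $x\in\mathcal C$ are then entries independently, with probabilities $s_x(\sigma_x)\tilde u_{d-\sigma_x}(j(x),\sigma_x)$. By Lemma~\ref{lem:late}(ii), w.h.p.\ these probabilities are uniformly small, and uniformly asymptotic to
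\[
e^{-\alpha_*d}g_x(\sigma_x),\qquad\text{where }g_j(u)=s_j(u)\tilde\phi_j(u)e^{\alpha_*u}.
\]
The sum $\sum_{x\in\mathcal C}g_x(\sigma_x)$ has the form considered in (T1), at time $T-A$ after the birth of the root, with
\[
\chi(u)=\sum_j\int_{(u,\infty)}g_j(a-u-A)\,\xi_{ij}(da)\le C_A\sum_j\int e^{\alpha_*a}\xi_{ij}(da)
\]
for a life of type $i$. Hence there is a constant $c_A$ with
\[
\P(\G,\ N=0)\to\E[\exp(-c_AWe^{-y});\G].
\]

Now decompose weak chains at their last particle born by time $0$, and use Lemma~\ref{lem:late}(ii). A particle born at time $u\le-A$ has on average at most $Ce^{-\alpha u}e^{-\alpha_*d}$ entries below it, with $C$ independent of $A$. It fails to be open with probability at most $Ce^{\alpha u}$. Therefore
\begin{equation}\label{eq:NN}
\E N\le Ce^{-y},\qquad \E[N-N']\le Ce^{-\alpha_*d}\,\E Z(T-A)\le Ce^{-\alpha A-y}.
\end{equation}
So the upper and lower limits of $\P(\G\cap\mathcal E)$ are within $Ce^{-\alpha A-y}$ of $\E[\exp(-c_AWe^{-y});\G]$. It follows that $c_A$ converges to some $c_D\in[0,\infty]$ as $A\to\infty$, and that \eqref{eq:stableD} holds. The first bound in \eqref{eq:NN}, with $y$ large, shows that $c_D<\infty$.

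To see that $c_D>0$, repeat the argument for the smaller tree in which $s$ is replaced with $q$ after time $-A$. Then $c_A$ becomes $c'e^{-(\alpha+\alpha_*)A}$, with $c'>0$ independent of $A$. The mean number of entries below a particle born at $u$ is now at most $Ce^{-\alpha(u+A)}e^{-\alpha_*(d+A)}$, so the error in \eqref{eq:NN} becomes $Ce^{-(2\alpha+\alpha_*)A-y}$. For $y=-(\alpha+\alpha_*)A$ and $A$ large we obtain
\[
\limsup\P(\mathcal E)\le\E e^{-c'W}+Ce^{-\alpha A}<1 .
\]
Thus $c_D>0$.

We return to the epidemic through \eqref{eq:Gr}. By \eqref{eq:stableH} and Lemma~\ref{lem:eps}, the trees in \eqref{eq:Gr} have height below $\log^2n$ w.h.p. A second application of Lemma~\ref{lem:eps} therefore removes $\pm n^{-1/9}$ in questions about their duration. On $\G_r$, the threshold $T_n+(\log n+u)/\alpha_*$ corresponds in \eqref{eq:stableD} to $y=u+\log W+O(\delta)$. Summing over $r$ and letting $\delta\to0$, we find for every $\G\subset\{W>0\}$ that
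\[
\P\Big(\G,\ D_n\le T_n+\frac{\log n+u}{\alpha_*}\Big)\to\exp(-c_De^{-u})\,\P(\G).
\]
Since $T_n=\alpha^{-1}(\log n-\log W)$, the theorem follows. \qed

\section{Discussion}\label{sec:disc}

The centring terms in both theorems depend on the lives only through the mean measures $\mu_{ij}$. Variation between infectives of the same type, such as superspreading with finite variance, affects only the terms of order one.

The proof also suggests how to read the three regimes. A chain can gain generations by being unusually fast while the epidemic grows, or by surviving unusually long while it declines. In \eqref{eq:EN}, the dominant terms have a number of links after the main wave that is of order $\log n$ if $\kappa=0$, of order $\sqrt{\log n}$ if $\kappa=1/2$, and bounded if $\kappa=3/2$.

Some questions remain. The constants $c_H$ and $c_D$ are obtained as limits, and we have no closed form for them. We assumed that $(m_{ij})$ is aperiodic; in host--vector models we expect $c_H$ to depend on the parity of $h$. Finally, the suggestion in \cite{LST} was made for the configuration model, which is not covered here. The natural first step there would be an analogue of Proposition~\ref{prop:couple}.

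\end{document}
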